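\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon

\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of a quasi-geostrophic limit]{A short proof of the
quasi-geostrophic limit of a Navier-Stokes system with capillary effects}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\"ungel, Lin, and Wu showed that smooth, well prepared solutions of a rotating
Navier-Stokes-Korteweg system on the two-dimensional torus converge to a solution
of the viscous quasi-geostrophic equation as the Mach number, the Rossby number,
and the capillarity tend to zero. A short proof of this theorem is given.
Two elementary inequalities identify the conserved variables with the variables
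in which the energy is a squared $L^2$ norm, up to a small error. A single
differential inequality then yields the limit. The proof needs no case
distinctions and no iteration, and it gives the stronger of the two original
conclusions for all admissible exponents.
\end{abstract}

\keywords{Navier-Stokes-Korteweg system, quasi-geostrophic equation,
modulated energy, geostrophic balance.}

\subjclass[2020]{35B25, 35Q35, 76U60.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This note gives a short proof of the theorem of J\"ungel, Lin, and Wu
\cite[Theorem 1]{JLW14} on the slow motion of a rapidly rotating capillary fluid.
The density $\rho_\eps\ge 0$ and the velocity $u_\eps$ of the fluid solve the scaled
Navier-Stokes-Korteweg system
\begin{align}
  & \pa_t\rho_\eps + \diver(\rho_\eps u_\eps) = 0, \label{eq1} \\
  & \pa_t(\rho_\eps u_\eps) + \diver(\rho_\eps u_\eps\otimes u_\eps)
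  + \frac{1}{\eps}\rho_\eps u_\eps^\perp
  + \frac{1}{\eps^2\gamma}\na\rho_\eps^\gamma
  - 2\eps^{2(\alpha-1)}\rho_\eps\na\big(\sigma'(\rho_\eps)\Delta\sigma(\rho_\eps)\big)
  \label{eq2} \\
  &\phantom{xx}{}= 2\diver(\mu(\rho_\eps)D(u_\eps)) \nonumber
\end{align}
in $\T^2\times(0,T)$, with initial data $(\rho_\eps^0,u_\eps^0)$. We write
$u^\perp=(-u_2,u_1)$, $\na^\perp=(-\pa_2,\pa_1)$, $\curl u=\pa_1u_2-\pa_2u_1$, and
$D(u)=\frac12(\na u+\na u^\top)$. The parameter $\eps\in(0,1)$ is both the Mach
and the Rossby number. The last three terms on the left of \eqref{eq2} represent the
Coriolis force, the pressure, and the capillary force. The capillarity and
viscosity laws are
\begin{equation}\label{sm}
  \sigma(\rho)=\rho^s, \quad \mu(\rho)=\rho^m, \quad\mbox{where }
  0<s\le 1,\ m=s+\tfrac12.
\end{equation}
The choice $s=\frac12$ gives the quantum Navier-Stokes equations, and $s=1$ gives a
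shallow-water model with surface tension.

As $\eps\to 0$, the Coriolis force has to balance the pressure gradient. Because of this
\emph{geostrophic balance}, the limit $\phi$ of the density fluctuation
$\phi_\eps=(\rho_\eps-1)/\eps$ is the stream function of the limit velocity
$v=\na^\perp\phi$. It evolves by the viscous quasi-geostrophic equation
\begin{equation}\label{lim.eq}
  \pa_t(\Delta\phi-\phi) + v\cdot\na\Delta\phi = \Delta^2\phi
  \quad\mbox{in }\T^2\times(0,T), \qquad \phi(\cdot,0)=\phi^0.
\end{equation}

Bresch and Desjardins \cite{BrDe03} derived this equation from weak solutions of a
shallow-water system with friction, using the modulated energy method of Brenier
\cite{Bre00}. In \cite{JLW14}, the same method was applied to classical solutions of
\eqref{eq1}-\eqref{eq2}, without friction. Ill prepared data in an infinite slab were
treated with dispersive tools by Feireisl, Gallagher, and Novotn\'y \cite{FGN12}
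for constant viscosity and no capillarity, by Feireisl and Novotn\'y \cite{FeNo14} for
vanishing viscosity, and by Fanelli \cite{Fan16} for $\sigma(\rho)=\rho$ and a viscosity
linear in $\rho$. These results do not cover \eqref{sm} on the torus, and we are not
aware of a proof of the theorem of \cite{JLW14} other than the original one.

To state the result, we introduce the internal energy
$$
  h(\rho) = \frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}
$$
and the \emph{energy variables} $U_\eps=(w_\eps,G_\eps,z_\eps)$, where
$$
  w_\eps = \sqrt{\rho_\eps}\,u_\eps, \quad
  G_\eps = \frac{1}{\eps}\sign(\rho_\eps-1)\sqrt{2h(\rho_\eps)}, \quad
  z_\eps = \sqrt2\,\eps^{\alpha-1}\na\sigma(\rho_\eps).
$$
Their expected limit is $U=(v,\phi,0)$. The data are \emph{well prepared} if
$U_\eps(0)\to U(0)$ in $L^2(\T^2)$, that is, if
\begin{equation}\label{ic.prep}
  \sqrt{\rho_\eps^0}\,u_\eps^0\to\na^\perp\phi^0, \quad
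  G_\eps(0)\to\phi^0, \quad
  \eps^{\alpha-1}\na\sigma(\rho_\eps^0)\to 0 \quad\mbox{in }L^2(\T^2).
\end{equation}

As in \cite{JLW14}, classical solutions on $(0,T)$ are assumed to be given.
For $(\rho_\eps,u_\eps)$, this means that the data are attained and that the chain
rule and integration by parts are legitimate. No bound uniform in $\eps$ is assumed.
For $\phi$, we need only
\begin{equation}\label{reg}
  \phi\in C([0,T];C^2(\T^2))\cap L^1(0,T;C^3(\T^2)), \quad
  \pa_t\phi\in L^1(0,T;C^1(\T^2)).
\end{equation}
This holds for solutions in $C([0,T];H^{k+1}(\T^2))$, $k>2$, the class corresponding to
the data of \cite{JLW14}; see Appendix \ref{sec.reg}.

\begin{theorem}\label{thm}
Assume $0<\alpha<1$, $\gamma>1$, and \eqref{sm}. Let $(\rho_\eps,u_\eps)$ and $\phi$ be
classical solutions to \eqref{eq1}-\eqref{eq2} and \eqref{lim.eq} on $(0,T)$ whose
data satisfy \eqref{ic.prep}. Then, for all $1\le p<\infty$ and $1\le q<2$,
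$$
  \rho_\eps\to 1 \quad\mbox{in }L^\infty(0,T;L^p(\T^2)), \qquad
  \rho_\eps u_\eps\to\na^\perp\phi \quad\mbox{in }L^\infty(0,T;L^q(\T^2))
$$
as $\eps\to 0$.
\end{theorem}

This contains both assertions of \cite[Theorem 1]{JLW14}. There, the convergence is
obtained for $p=\gamma$ and $q=2\gamma/(\gamma+1)$, and for all $p<\infty$ and $q<2$
only if $s<\frac12$, $\gamma\ge 2(1-s)$ or $s=1$, $\gamma\ge 2$. We do not need the
further hypotheses $m\le(\gamma+1)/2$ and $\phi_\eps(0)\to\phi^0$ in $L^2(\T^2)$
that are made there.

One hypothesis requires a comment. The last condition in \eqref{ic.prep} is printed in
\cite{JLW14} with $\sqrt{\rho_\eps^0}$ in place of $\sigma(\rho_\eps^0)$. Since
$\na\sigma(\rho)=2s\rho^{s-1/2}\na\sqrt\rho$, the two forms coincide for $s=\frac12$,
and they are equivalent for every $s$ if the initial densities lie between fixed
positive constants. For other data, the printed form does not control the initial
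capillary energy, and we claim nothing under it alone. We regard it as a misprint,
because the proof in \cite{JLW14} itself uses the form \eqref{ic.prep}, both to bound the
energy and to make the modulated energy small at $t=0$.

From \cite{JLW14} we keep the modulated energy strategy, the function $G_\eps$, the
integration by parts in the viscous term, and the use of the momentum equation to obtain
the geostrophic balance. The variables $U_\eps$ and the density estimates furnished by
the capillary energy are familiar from low Mach number limits for quantum fluids; see
\cite{AHM20,DoMa16}. The simplification has two sources.

First, all nonlinear functions of the density are controlled at the outset.
One pointwise inequality shows that $\phi_\eps-G_\eps$ is small in $L^1$, and one
application of the Sobolev inequality shows that \emph{every} positive power of
$\rho_\eps$ tends to $1$ in \emph{every} $L^p$, $p<\infty$ (Lemma \ref{lem.est}).
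This replaces the case distinctions in $\gamma$ and $m$ and the final Sobolev iteration
of \cite{JLW14}.

Second, these estimates allow us to use the functional
\begin{equation}\label{H}
  H_\eps = \frac12\int_{\T^2}\big(|U_\eps|^2+|U|^2\big)dx
  - \int_{\T^2}(\rho_\eps u_\eps\cdot v+\phi_\eps\phi)dx.
\end{equation}
It is close to $\frac12\|U_\eps-U\|_{L^2}^2$, and it needs no correction terms, since the
equations give the derivative of each integral directly. Apart from small errors and
terms that are quadratic in $U_\eps-U$ or negative, $dH_\eps/dt$ is just the defect in the
geostrophic balance, tested against one vector field. Its time integral vanishes in the
limit (Lemma \ref{lem.bal}).

Section \ref{sec.aux} contains the energy identities and these two lemmas, and
Section \ref{sec.thm} contains the proof of Theorem \ref{thm}. No result of the papers
cited above is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

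\section{Auxiliary results}\label{sec.aux}

From now on, the hypotheses of Theorem \ref{thm} are in force and $\eps$ is small.
We drop the index $\eps$ from $\rho$, $u$, $w$, $G$, $z$ and abbreviate
$\sigma=\sigma(\rho)$, $\mu=\mu(\rho)$. The norm of $L^p(\T^2)$ is denoted by
$\|\cdot\|_p$. Constants $C$ are independent of $\eps$ and $t$.

We begin by isolating the singular terms of the system. We have
$\rho^\gamma/\gamma=1/\gamma+(\rho-1)+(\gamma-1)h(\rho)$ and, since
$\rho\sigma'=s\sigma$,
\begin{align*}
  \rho\na(\sigma'\Delta\sigma) &= \na(s\sigma\Delta\sigma)-\Delta\sigma\na\sigma \\
  &= \na\big(s\diver(\sigma\na\sigma)-(s-\tfrac12)|\na\sigma|^2\big)
  - \diver(\na\sigma\otimes\na\sigma).
\end{align*}
Hence \eqref{eq1}-\eqref{eq2} take the form
\begin{align}
  & \pa_t\phi_\eps + \frac1\eps\diver(\rho u) = 0, \label{c1} \\
  & \pa_t(\rho u) + \frac1\eps(\rho u^\perp+\na\phi_\eps) + \diver A + \na P = 0,
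  \label{c2}
\end{align}
where
$$
  A = w\otimes w+z\otimes z-2\mu D(u), \quad
  P = \tfrac{\gamma-1}{2}G^2+(s-\tfrac12)|z|^2
  -\sqrt2\,s\eps^{\alpha-1}\diver(\sigma z).
$$

For the limit equation, we introduce the vector field
$$
  R = \pa_t v+2D(v)v-\Delta v.
$$
As $2D(v)v=(v\cdot\na)v+\frac12\na|v|^2$, $\diver v=0$, and $\curl v=\Delta\phi$,
equation \eqref{lim.eq} says precisely that
\begin{equation}\label{R}
  \curl R = \pa_t\phi.
\end{equation}
By \eqref{reg}, both $R$ and $\curl R$ belong to $L^1(0,T;C(\T^2))$.
We also note that $\diver v=0$ implies
\begin{equation}\label{v}
  2\diver D(v)=\Delta v, \qquad
  \int_{\T^2}v\cdot D(v)v\,dx = \frac12\int_{\T^2}\diver(|v|^2v)dx = 0.
\end{equation}

\begin{lemma}[Energy identities]\label{lem.ee}
It holds that
$$
  \frac12\frac{d}{dt}\|U_\eps\|_2^2 = -2\int_{\T^2}\mu|D(u)|^2dx, \qquad
  \frac12\frac{d}{dt}\|U\|_2^2 = -2\int_{\T^2}|D(v)|^2dx.
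$$
\end{lemma}

\begin{proof}
The pressure and capillary terms in \eqref{eq2} add up to $\rho\na Q$ with
$Q=\eps^{-2}h'(\rho)-2\eps^{2(\alpha-1)}\sigma'\Delta\sigma$. By \eqref{eq1},
$$
  \int_{\T^2}\rho u\cdot\na Q\,dx = \int_{\T^2}Q\,\pa_t\rho\,dx
  = \frac12\frac{d}{dt}\big(\|G\|_2^2+\|z\|_2^2\big).
$$
When \eqref{eq2} is tested with $u$, the first two terms give
$\frac12\frac{d}{dt}\|w\|_2^2$ and the Coriolis term drops out. This proves the first
identity. Next, \eqref{R} gives
$\int_{\T^2}\phi\,\pa_t\phi\,dx=-\int_{\T^2}v\cdot R\,dx$. Thus
$\frac12\frac{d}{dt}\|U\|_2^2=\int_{\T^2}v\cdot(\Delta v-2D(v)v)dx$,
and the second identity follows from \eqref{v}.
\end{proof}

The next lemma contains all the estimates on the density that we need.

\begin{lemma}[Uniform estimates]\label{lem.est}
Let $b>0$, $1\le p<\infty$, and $1\le q<2$. Then, uniformly in $(0,T)$,
\begin{align}
  \|U_\eps\|_2+\|\phi_\eps\|_1+\|\rho u\|_1+\int_0^T\|A\|_1\,dt &\le C, \label{est1} \\
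  \|\phi_\eps-G\|_1+\|\na\sigma\|_2+\|\rho^b-1\|_p+\|\rho u-w\|_q
  &\le C\eps^{1-\alpha}. \label{est2}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{lem.ee} and \eqref{ic.prep} bound $\|U_\eps\|_2$ and
$\int_0^T\int_{\T^2}\mu|D(u)|^2dxdt$. In particular,
$\|\na\sigma\|_2\le C\eps^{1-\alpha}$. We claim that
\begin{equation}\label{key}
  \Big|r-1-\sign(r-1)\sqrt{2h(r)}\Big|\le Ch(r) \quad\mbox{for all }r\ge 0.
\end{equation}
Indeed, the quotient of the left-hand side and $h(r)$ is continuous for $r\ne 1$.
It is bounded near $r=1$, since $2h(r)=(r-1)^2+O(|r-1|^3)$, and it tends to zero as
$r\to\infty$, since $\gamma>1$. Taking $r=\rho$ in \eqref{key} gives
$|\phi_\eps-G|\le C\eps G^2$. Therefore $\|\phi_\eps-G\|_1\le C\eps$ and
$\|\phi_\eps\|_1\le C$.

The quantity $|\rho^b-1|$ is nondecreasing in $b>0$. As $s\le 1$, this gives
$|\sigma-1|\le|\rho-1|=\eps|\phi_\eps|$. By the Poincar\'e-Sobolev inequality in two
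dimensions, for every $p<\infty$,
$$
  \|\sigma-1\|_p \le C\big(\|\na\sigma\|_2+\|\sigma-1\|_1\big)\le C\eps^{1-\alpha}.
$$
For an integer $N\ge b/s$, we have
$|\rho^b-1|\le|\sigma^N-1|\le C(|\sigma-1|+|\sigma-1|^N)$, which yields the estimate for
$\rho^b-1$. The estimates for $\rho u-w=(\sqrt\rho-1)w$ and for $\rho u$ follow from
H\"older's inequality, and that for $A$ from $2\mu|D(u)|\le\mu+\mu|D(u)|^2$.
\end{proof}

Finally, we show that $\rho u-\na^\perp\phi_\eps$ tends to zero weakly.

\begin{lemma}[Geostrophic balance]\label{lem.bal}
Let $\Psi$ be a vector field with $\Psi$, $\curl\Psi\in L^1(0,T;C(\T^2))$. Then
$$
  B_\eps[\Psi] := \sup_{0<t<T}\bigg|\int_0^t\int_{\T^2}
  (\rho u\cdot\Psi+\phi_\eps\curl\Psi)dxd\tau\bigg| \to 0 \quad\mbox{as }\eps\to 0.
$$
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ is smooth on $\T^2\times[0,T]$, and set $\psi=\Psi^\perp$.
Then $u^\perp\cdot\psi=u\cdot\Psi$ and $\diver\psi=-\curl\Psi$. Testing \eqref{c2}
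with $\eps\psi$ shows that the double integral equals
$$
  -\eps\bigg[\int_{\T^2}\rho u\cdot\psi\,dx\bigg]_0^t
  + \eps\int_0^t\int_{\T^2}\big(\rho u\cdot\pa_t\psi+A:\na\psi+P\diver\psi\big)dxd\tau.
$$
By \eqref{est1}, all contributions are $O(\eps)$, except that of the last term of $P$.
That one equals $\sqrt2\,s\eps^\alpha\int_0^t\int_{\T^2}\sigma z\cdot\na\diver\psi\,dxd\tau$
and is $O(\eps^\alpha)$, because $\sigma$ and $z$ are bounded in $L^2(\T^2)$.
Thus $B_\eps[\Psi]=O(\eps^\alpha)$.

In the general case, we extend $\Psi$ by zero outside $(0,T)$ and let $\Psi_\delta$ be its
mollification in $(x,t)$. By \eqref{est1},
$$
  B_\eps[\Psi]\le B_\eps[\Psi_\delta]
  + C\int_0^T\big(\|\Psi-\Psi_\delta\|_\infty+\|\curl(\Psi-\Psi_\delta)\|_\infty\big)dt.
$$
It remains to let first $\eps\to 0$ and then $\delta\to 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

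\section{Proof of Theorem \ref{thm}}\label{sec.thm}

The theorem is a consequence of the convergence of the energy variables.

\begin{lemma}\label{lem.U}
As $\eps\to 0$, we have $U_\eps\to U$ in $L^\infty(0,T;L^2(\T^2))$.
\end{lemma}

\begin{proof}
By \eqref{est2}, the functional \eqref{H} satisfies
\begin{equation}\label{equiv}
  H_\eps-\frac12\|U_\eps-U\|_2^2
  = \int_{\T^2}\big((w-\rho u)\cdot v+(G-\phi_\eps)\phi\big)dx = O(\eps^{1-\alpha}).
\end{equation}

{\em Step 1: the derivative of $H_\eps$.}
We test \eqref{c1} with $\phi$ and \eqref{c2} with $v$, and add the results.
The gradients in \eqref{c2} disappear, since $\diver v=0$. The two remaining terms of
order $1/\eps$ cancel, since $u^\perp\cdot v=u\cdot\na\phi$. As $A$ is symmetric, we find
$$
  \frac{d}{dt}\int_{\T^2}(\rho u\cdot v+\phi_\eps\phi)dx
  = \int_{\T^2}\big(\rho u\cdot\pa_tv+\phi_\eps\pa_t\phi+A:D(v)\big)dx.
$$
Together with Lemma \ref{lem.ee}, this gives
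\begin{equation}\label{dH}
  \frac{dH_\eps}{dt} = -\int_{\T^2}(\rho u\cdot\pa_tv+\phi_\eps\pa_t\phi)dx+I_1+I_2,
\end{equation}
where
\begin{align*}
  I_1 &= -\int_{\T^2}(w\otimes w+z\otimes z):D(v)dx, \\
  I_2 &= -2\int_{\T^2}\big(\mu|D(u)|^2-\mu D(u):D(v)+|D(v)|^2\big)dx.
\end{align*}

{\em Step 2: estimate of $I_1$ and $I_2$.}
Writing $w=(w-v)+v$ and using \eqref{v} and then \eqref{est2}, we obtain
\begin{align*}
  I_1 &= -\int_{\T^2}\big((w-v)\otimes(w-v)+z\otimes z\big):D(v)dx
  - 2\int_{\T^2}w\cdot D(v)v\,dx \\
  &\le C\|U_\eps-U\|_2^2-2\int_{\T^2}\rho u\cdot D(v)v\,dx+C\eps^{1-\alpha}.
\end{align*}
In $I_2$, we use $|D(u)|^2\ge 2D(u):D(v)-|D(v)|^2$ and integrate by parts.
The relation $m=s+\frac12$ gives $\mu=\sqrt\rho\,\sigma$ and
$\na\mu=\frac{m}{s}\sqrt\rho\,\na\sigma$, so that
\begin{align*}
  I_2 &\le -2\int_{\T^2}\mu D(u):D(v)dx+2\int_{\T^2}(\mu-1)|D(v)|^2dx \\
  &= \int_{\T^2}\Big(\sigma w\cdot\Delta v+\frac{2m}{s}w\cdot D(v)\na\sigma
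  +2(\mu-1)|D(v)|^2\Big)dx \\
  &\le \int_{\T^2}\rho u\cdot\Delta v\,dx+C\eps^{1-\alpha}(1+\|\Delta v\|_\infty).
\end{align*}
The last line holds because $\sigma w-\rho u=(\rho^s-\rho^{1/2})w$, $|w||\na\sigma|$, and
$\mu-1$ are all $O(\eps^{1-\alpha})$ in $L^1(\T^2)$, by Lemma \ref{lem.est}.

{\em Step 3: conclusion.}
When these estimates are inserted into \eqref{dH}, the factors of $\rho u$ add up to $-R$.
By \eqref{R},
$$
  \frac{dH_\eps}{dt}\le C\|U_\eps-U\|_2^2
  -\int_{\T^2}(\rho u\cdot R+\phi_\eps\curl R)dx
  +C\eps^{1-\alpha}(1+\|\Delta v\|_\infty).
$$
We integrate in time, use \eqref{equiv} and \eqref{reg}, and apply Gronwall's lemma:
$$
  \sup_{0<t<T}\|U_\eps(t)-U(t)\|_2^2
  \le C\big(\|U_\eps(0)-U(0)\|_2^2+B_\eps[R]+\eps^{1-\alpha}\big).
$$
The right-hand side tends to zero by \eqref{ic.prep} and Lemma \ref{lem.bal}.
\end{proof}

Theorem \ref{thm} now follows. For $p<\infty$ and $q<2$, estimate \eqref{est2} and
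Lemma \ref{lem.U} give
$$
  \|\rho-1\|_p+\|\rho u-v\|_q\le C\eps^{1-\alpha}+C\|w-v\|_2\to 0
$$
uniformly in $(0,T)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix
\section{Regularity of the limit solution}\label{sec.reg}

Condition \eqref{reg} is obvious if $\phi$ is smooth on $\T^2\times[0,T]$. More generally, let
$\phi\in C([0,T];H^{k+1})$ with $k>2$ solve \eqref{lim.eq}. Then
$\zeta=\Delta\phi-\phi$ solves
$$
  \pa_t\zeta-\Delta\zeta = \Delta\phi-\diver(v\Delta\phi), \qquad \zeta(0)\in H^{k-1}.
$$
Since $H^{k-1}(\T^2)$ is an algebra, the right-hand side belongs to $C([0,T];H^{k-2})$.
The $H^{k-1}$ energy estimate for the heat equation gives $\zeta\in L^2(0,T;H^k)$ and
$\pa_t\zeta\in L^2(0,T;H^{k-2})$. Hence $\phi\in L^2(0,T;H^{k+2})$ and
$\pa_t\phi\in L^2(0,T;H^k)$, and the embedding $H^k(\T^2)\hookrightarrow C^1(\T^2)$
yields \eqref{reg}.

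%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
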